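\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\OO{{\cal O}}
\def\E{{\cal E}}
\def\U{{\cal U}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{fact}{Fact}

\begin{document}

\title{On congruent and similar copies of a pattern in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite set of points with algebraic coordinates that affinely spans $\R^d$, where $d\ge3$. We show that $n$ points in $\R^d$ can contain $\Omega(n^{1+\lfloor (d-1)^2/4\rfloor/d})$ congruent copies of $A$, and that for even $d$ this exponent can be increased further, for infinitely many $n$. The exponent thus grows linearly with the dimension for every such pattern. We also show that $n$ points in $\R^4$ can contain $\Omega(n^2\log n)$ similar copies of any non-collinear algebraic pattern, so the Erd\H os--Purdy bound $O(n^{d/2})$ does not extend to similar simplices. Finally, we improve the Elekes--Erd\H os exponent $1+1/d$, for similar copies of an arbitrary pattern, in every even dimension $d\ge4$.
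\end{abstract}

\noindent{\bf Keywords.} Combinatorial geometry, repeated patterns, lattices.

\section{Introduction}

We consider the following problem. Let $A\subset\R^d$ be a fixed finite set, called a \emph{pattern}. Let $f_A(n)$ (resp., $s_A(n)$) be the maximum number of subsets congruent (resp., similar) to $A$ in a set of $n$ points of $\R^d$. The task is to estimate these functions. The problem goes back to Erd\H os and Purdy~\cite{EP}; see Brass~\cite{Br} and \cite[Section 6.1]{BMP}.

In $\R^3$, Erd\H os~\cite{Er} showed that $f_A(n)=\Omega(n^{4/3})$ when $A$ is a pair of points, and \'Abrego and Fern\'andez-Merchant~\cite{AF} obtained this bound for every triangle. For $d\ge4$, the standard source of many copies is Lenz's construction, which places the points on concentric circles in mutually orthogonal planes. It gives up to $\Omega(n^{\lfloor d/2\rfloor})$ copies, but only of patterns that fit into such a union of planes, and most patterns with many points do not. For unrestricted patterns the bounds that we know of are close to linear. The most recent one, due to Bhattacharya and Goenka~\cite{BG}, is $n^{1+\delta}$ for planar patterns, for some $\delta=\delta(A)>0$.

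Call $A$ \emph{algebraic} if all its coordinates are algebraic numbers. We show that such a pattern can always be repeated many times, whatever its shape.

\begin{thm}\label{main}
Let $d\ge3$, put $\kappa=\lfloor (d-1)^2/4\rfloor$, and let $A$ be an algebraic pattern that affinely spans $\R^d$. Then
$$f_A(n)=\Omega\bigl(n^{1+\kappa/d}\bigr).$$
If $d$ is even, there is moreover a $\delta=\delta(A)>0$ such that $f_A(n)\ge n^{1+\kappa/d+\delta}$ for infinitely many $n$.
\end{thm}

For $d=3,4,5,6$ the exponent $1+\kappa/d$ is $4/3$, $3/2$, $9/5$, $2$, and for even $d$ it equals $(d+2)/4$. In particular, the bound $\Omega(n^{4/3})$ holds for every algebraic tetrahedron in $\R^3$. The images of $d$ affinely independent points determine at most two isometries, so $f_A(n)=O(n^d)$. Hence the exponent of $f_A$ is $\Theta(d)$ for all the patterns in the theorem.

The problem for similar copies is closely related. Erd\H os and Purdy conjectured that, for even $d\ge4$, a simplex has $O(n^{d/2})$ congruent copies, and Agarwal and Sharir~\cite{AS} proved the bound $O(n^{2+\varepsilon})$ for triangles and tetrahedra in $\R^4$. For similar triangles in $\R^4$, Agarwal et al.~\cite{AAPS} obtained the upper exponent $12/5$, and the best lower bound that we know of is quadratic. We show that the quadratic bound is not the truth.

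\begin{thm}\label{four}
If $A\subset\R^4$ is algebraic and not contained in a line, then $s_A(n)=\Omega(n^2\log n)$. In particular, $n$ points in $\R^4$ can span $\Omega(n^2\log n)$ equilateral triangles.
\end{thm}

For arbitrary patterns, Elekes and Erd\H os~\cite{EE} used homothetic copies to show that $s_A(n)\ge n^{1+1/d-o(1)}$. Write $d=2^{4b+c}d'$, with $d'$ odd and $0\le c\le3$, and let $\rho(d)=8b+2^c$ be the Hurwitz--Radon number.

\begin{thm}\label{hr}
For every pattern $A\subset\R^d$ with at least two points, and every $\varepsilon>0$, we have $s_A(n)=\Omega(n^{1+\rho(d)/d-\varepsilon})$. In particular, $s_A(n)\ge n^{2-o(1)}$ for every such pattern in $\R^4$ or $\R^8$.
\end{thm}

At a high level, Theorem~\ref{main} is proved by double counting. We construct many lattices on which all inner products are divisible by a given integer $a$, in the manner of Kneser's neighboring lattices~\cite{Kn}. As in the classical proof that class numbers of quadratic forms are finite, each lattice has $d$ short independent vectors, whose Gram matrix has few possible values. Lattices with the same Gram matrix then give congruent placements of $A$ in a single grid.

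The main issue is that different lattices might give the same placement. We bound this overlap by showing that a lattice can be recovered from its short vectors in only a few ways. All our losses are at most exponential in the degree of the number field used. This lets us exploit, when $d$ is even, a gain of a factor $2$ at each prime divisor of $a$. The idea of accumulating such gains in fields of growing degree comes from OpenAI's disproof of the unit distance conjecture (see Alon et al.~\cite{Al}), on which \cite{BG} also builds.

\section{Matrices with a common Gram matrix}

We first pass to a statement about matrices. Let $K\subset\R$ be a number field of degree $r$, with ring of integers $\OO$ and discriminant $\Delta$, and let $D\ge1$ satisfy $|\Delta|\le D^r$. For $x\in K$, put $\|x\|=\max_\sigma|\sigma(x)|$, over all embeddings $\sigma:K\to{\mathbb C}$. For a vector or a matrix, $\|\cdot\|$ is the maximum over its entries. Every nonzero $x\in\OO$ has $\|x\|\ge1$.

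Put $B(X)=\{x\in\OO\mid\|x\|\le X\}$. We will use the estimates
\begin{equation}\label{box}
(X/\sqrt D)^r\le|B(X)|\le(2X+1)^r.
\end{equation}
To verify them, embed $\OO$ in $\R^{r_1}\times{\mathbb C}^{r_2}$ in the usual way, as a lattice of covolume $2^{-r_2}|\Delta|^{1/2}$. The open balls of radius $1/2$ about its points are disjoint, which gives the upper bound. By averaging, some ball of radius $X/2$ contains at least $(\pi/2)^{r_2}X^r|\Delta|^{-1/2}$ lattice points. Subtracting one of these points from all of them gives the lower bound.

Call an integer $a>1$ \emph{admissible} if all its prime factors are $1$ modulo $4$ and, when $d$ is odd, $a$ is a square. For even $d$, let $\omega$ be the number of prime ideals of $\OO$ that divide $a$. For odd $d$, put $\omega=0$.

\begin{thm}\label{alt}
There is a constant $C_0=C_0(d,D)$ such that, for every admissible $a$, there is a set $\E$ of at least $2^\omega(a^{\kappa/2}/C_0)^r$ nonsingular $d\times d$ matrices over $\OO$, all satisfying $\|E\|\le C_0\sqrt a$ and all having the same product $EE^T$.
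\end{thm}

We now derive Theorem~\ref{main} from this. Scaling $A$ does not change $f_A$, so we may assume that its coordinates are algebraic integers. Let $K_0$ be the field that they generate, and let $K\supseteq K_0$. Choose $X=C'\sqrt a$, with $C'\ge\sqrt D$ depending only on $A$ and $D$, so that $\|Ev\|\le X$ for all $E\in\E$ and $v\in A$. Fix $E_0\in\E$ and put
$$P=E_0^{-1}\bigl(B(2X)^d\bigr)\subset\R^d.$$
For $E\in\E$ the matrix $E_0^{-1}E$ is orthogonal, because $EE^T=E_0E_0^T$. Hence the maps
$$v\mapsto E_0^{-1}(Ev+t),\qquad E\in\E,\quad t\in B(X)^d,$$
are distinct isometries of $\R^d$ that take $A$ into $P$. Since $A$ spans $\R^d$, at most $|A|!$ of them take $A$ to the same set. By (\ref{box}), there is a constant $C=C(A,D)\ge2$, independent of $r$ and $a$, such that
\begin{equation}\label{key}
f_A(\lfloor N\rfloor)\ge 2^\omega C^{-r}a^{r(d+\kappa)/2}
=2^\omega C^{-(2+\kappa/d)r}N^{1+\kappa/d},
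\qquad\text{where } N=(Ca^{d/2})^r.
\end{equation}

For the first assertion of Theorem~\ref{main}, take $K=K_0$ and $a=25^j$, where $j$ is the largest integer for which $N\le n$. Then $N=\Omega(n)$, and the bound follows from (\ref{key}).

For the second assertion we need the following result, obtained from the method of Hajir, Maire, and Ramakrishna~\cite{HMR}; see~\cite{Al}. The root discriminant of a field of degree $r$ is $|\Delta|^{1/r}$.

\begin{fact}
There is a constant $D_0$ such that, for every $s$, there are distinct primes $p_1,\ldots,p_s\equiv1\pmod4$, and totally real number fields $F$ of arbitrarily large degree and root discriminant at most $D_0$, in which all the $p_i$ split completely.
\end{fact}

Let $d$ be even, and take $K=K_0F\subset\R$ and $a=p_1\cdots p_s$. The root discriminant of a compositum is at most the product of those of its factors. So $D$, and hence $C$, can be chosen independently of $s$ and $F$. On the other hand,
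$$\omega\ge s[F:\Q]\ge sr/[K_0:\Q].$$
Fix $s$ so that $2^{s/[K_0:\Q]}\ge2C^{2+\kappa/d}$. Then (\ref{key}) gives
$$f_A(\lfloor N\rfloor)\ge2^rN^{1+\kappa/d}=N^{1+\kappa/d+\delta},\qquad \delta=\frac{\log2}{\log(Ca^{d/2})}.$$
Letting the degree of $F$ tend to infinity proves Theorem~\ref{main}. It remains to prove Theorem~\ref{alt}.

\paragraph{The lattices.}
Let $\langle u,v\rangle=\sum u_iv_i$. An \emph{$a$-lattice} is an $\OO$-submodule $M\subset\OO^d$ of index $a^{rd/2}$ such that $\langle u,v\rangle\in a\OO$ for all $u,v\in M$. We use three properties of these lattices, proved in the subsections below. The constants $C_1,C_2$ depend only on $d$ and $D$.

\begin{prop}\label{many}
There are at least $2^\omega a^{r\kappa/2}$ distinct $a$-lattices.
\end{prop}

\begin{prop}\label{short}
Every $a$-lattice contains the rows of a nonsingular $d\times d$ matrix $E$ with $\|E\|\le C_1\sqrt a$.
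\end{prop}

\begin{prop}\label{overlap}
If $E$ is nonsingular and $\|E\|\le C_1\sqrt a$, then at most $C_2^r$ of the $a$-lattices contain all its rows.
\end{prop}

Choose a matrix $E$ for each $a$-lattice, as in Proposition~\ref{short}. By Propositions~\ref{many} and~\ref{overlap}, we obtain at least $2^\omega a^{r\kappa/2}C_2^{-r}$ distinct matrices. For each of them, the entries of $a^{-1}EE^T$ belong to $B(dC_1^2)$. By (\ref{box}), the product $EE^T$ takes at most $(2dC_1^2+1)^{d^2r}$ values. Taking $\E$ to be the set of matrices with the most frequent value completes the proof of Theorem~\ref{alt}. $\hfill\square$

\subsection{\bf Proof of Proposition~\ref{many}}

Put $m=\lfloor d/2\rfloor$, $R=\OO/a\OO$, and $Q(v)=\langle v,v\rangle$, so that $|R|=a^r$. Let $W\subset R^d$ be a submodule of size $a^{rd/2}$ on which $Q$ vanishes. Since $2$ is invertible in $R$, all inner products vanish on $W$ too, and the preimage of $W$ in $\OO^d$ is an $a$-lattice. It therefore suffices to construct many such submodules.

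Choose $\iota\in\Z$ with $\iota^2\equiv-1\pmod a$, and make the invertible change of coordinates
$$x_j=v_{2j-1}+\iota v_{2j},\qquad y_j=v_{2j-1}-\iota v_{2j}\qquad(1\le j\le m),$$
with $z=v_d$ when $d$ is odd. Then $Q=x\cdot y$ for even $d$, and $Q=x\cdot y+z^2$ for odd $d$. Below, $S$ is an alternating $m\times m$ matrix, so its diagonal is zero and $x\cdot Sx=0$.

\paragraph{Case (i) $d=2m$.}
Here $\kappa=m(m-1)$. By the Chinese remainder theorem, $R$ is a product of $\omega$ local rings, and we may choose $W$ independently over each factor $R'$. For each $S$ over $R'$, the graph
$$W_S=\{(x,Sx)\mid x\in(R')^m\}$$
has size $|R'|^m$, and $Q$ vanishes on it. The same holds for the module $W_S'$ obtained from $W_S$ by interchanging the coordinates $x_m$ and $y_m$.

These two families are disjoint. Indeed, let $e_m$ be the last unit vector. As $S_{mm}=0$, the interchange takes $(e_m,Se_m)$ to a vector with $x=0$ and $y_m=1$, and no graph contains such a vector. We thus have $2|R'|^{m(m-1)/2}$ choices over $R'$, and $2^\omega a^{r\kappa/2}$ choices in all.

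\paragraph{Case (ii) $d=2m+1$.}
Here $\kappa=m^2$ and $a=q^2$, with $q$ a positive integer. Let $b$ range over a fixed set of representatives of $(R/qR)^m$ in $R^m$, and put
$$W_{S,b}=\{(x,y,z)\in R^d\mid z-b\cdot x\in qR,\ \ y=Sx-(2z-b\cdot x)b\}.$$
This submodule has size $|R|^m|qR|=q^{rd}=a^{rd/2}$, and on it
$$Q=-(2z-b\cdot x)(b\cdot x)+z^2=(z-b\cdot x)^2=0.$$
Its projection to the coordinates $(x,z)$ determines $b$, and then the equation for $y$ determines $S$. So the number of these submodules is $q^{rm}q^{rm(m-1)}=a^{r\kappa/2}$. $\hfill\square$

\subsection{\bf Proof of Proposition~\ref{short}}

Regard the $a$-lattice $M$ as a lattice of rank $rd$ in $(\R^{r_1}\times{\mathbb C}^{r_2})^d$. Let $\lambda_1\le\cdots\le\lambda_{rd}$ be its successive minima for the norm $\|\cdot\|$. Its covolume is $(2^{-r_2}|\Delta|^{1/2})^da^{rd/2}$, and the unit ball has volume $(2^{r_1}\pi^{r_2})^d$. Minkowski's second theorem gives
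$$\lambda_1\cdots\lambda_{rd}\le(2/\pi)^{r_2d}|\Delta|^{d/2}a^{rd/2}\le(Da)^{rd/2}.$$

Let $v\in M$ be nonzero. Since $K\subset\R$, the number $\langle v,v\rangle$ is a \emph{nonzero} element of $a\OO$. Hence $d\|v\|^2\ge\|\langle v,v\rangle\|\ge a$, and so $\lambda_1\ge\sqrt{a/d}$. With $\lambda=\lambda_{(d-1)r+1}$ we get
$$(a/d)^{(d-1)r/2}\lambda^r\le(Da)^{rd/2},$$
that is, $\lambda\le C_1\sqrt a$ for $C_1=D^{d/2}d^{(d-1)/2}$.

Thus $M$ contains $(d-1)r+1$ vectors of norm at most $C_1\sqrt a$ that are independent over $\Q$. A proper $K$-subspace of $K^d$ has dimension at most $(d-1)r$ over $\Q$. So some $d$ of these vectors are independent over $K$, and we take them as the rows of $E$. $\hfill\square$

\subsection{\bf Proof of Proposition~\ref{overlap}}

We may assume that some $a$-lattice contains the rows of $E$. Then $\Gamma=a^{-1}EE^T$ is a nonsingular matrix over $\OO$ with $\|\Gamma\|\le dC_1^2$. Let $M^-$ be the $\OO$-span of the rows of $E$, and put
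$$M^+=\{v\in K^d\mid\langle u,v\rangle\in a\OO\ \text{ for all }u\in M^-\}.$$
Every $a$-lattice $M$ that contains the rows of $E$ satisfies $M^-\subseteq M\subseteq M^+$.

Write a row vector $v\in K^d$ as $\xi E$. Then $v\in M^-$ exactly when $\xi\in\OO^d$, and $v\in M^+$ exactly when $\xi\Gamma\in\OO^d$. Hence
$$|M^+/M^-|=|\OO^d/\OO^d\Gamma|=|N_{K/\Q}(\det\Gamma)|\le\bigl(d!\,(dC_1^2)^d\bigr)^r.$$
By Steinitz's theorem, $M$ is isomorphic to the direct sum of $\OO^{d-1}$ and an ideal, so it is generated by $d+1$ elements. Their classes in $M^+/M^-$ determine $M$. There are therefore at most $|M^+/M^-|^{d+1}\le C_2^r$ possibilities for $M$. $\hfill\square$

\section{Similar copies}

In this section the implicit constants may depend on $A$ and $\varepsilon$.

\subsection{\bf Proof of Theorem~\ref{four}}

Identify $\R^4$ with the quaternions. After a similarity with algebraic coefficients, we may assume that $A$ contains $0$, $1$, and a point $\zeta=\alpha+\beta i$ with $\beta\ne0$. Let $K\subset\R$ be a number field, of degree $r$, that contains all the coordinates of $A$. Choose a positive integer $c$ with $cA\subset\OO^4$. Quaternion multiplication preserves $\OO^4$, and $\|uv\|\le4\|u\|\|v\|$ for $u,v\in K^4$.

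\paragraph{Choosing the rotations.}
Put $L=K+Ki$. For nonzero $u,u'\in K^4$, the equality $u\zeta u^{-1}=u'\zeta u'^{-1}$ holds exactly when $u^{-1}u'$ commutes with $i$, that is, when $u'\in uL^*$. Writing $u=x+jy$, with $x,y\in L$, identifies the classes $uL^*$ with the points $(x:y)$ of the projective line over $L$.

By Schanuel's theorem~\cite{Sch}, this line has $\Theta(Y^{2[L:\Q]})=\Theta(Y^{4r})$ points of absolute multiplicative height at most $Y$. Each of them has integral homogeneous coordinates whose conjugates are all $O(Y)$, by the finiteness of the class number and Dirichlet's unit theorem. After multiplication by a fixed integer, these coordinates lie in $\OO+\OO i$.

Choose in each class an element of $\OO^4$ of least norm, and let $\U$ be the set of these elements. For large $Y$, the set $\U$ has $\Omega(Y^{4r})$ elements of norm at most $Y$. Partial summation gives
\begin{equation}\label{log}
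\sum_{u\in\U,\ \|u\|\le\sqrt X}\|u\|^{-4r}=\Omega(\log X).
\end{equation}

\paragraph{Counting the copies.}
Consider the similarities $g(v)=uvw+t$, where
$$u\in\U,\quad \|u\|\le\sqrt X,\qquad 0\ne w\in B(X/\|u\|)^4,\qquad t\in B(X)^4.$$
By (\ref{box}) and (\ref{log}), there are $\Omega(X^{8r}\log X)$ such triples $(u,w,t)$. All these maps take $A$ into the set $c^{-1}B(C''X)^4$, for a suitable constant $C''$, and this set has $O(X^{4r})$ points.

The triple can be reconstructed from the restriction of $g$ to $A$. Indeed, $t=g(0)$, and
$$(g(\zeta)-t)(g(1)-t)^{-1}=u\zeta u^{-1}$$
determines $u\in\U$; then $w=u^{-1}(g(1)-t)$. Hence at most $|A|!$ triples give the same copy. Taking $X$ to be a small constant multiple of $n^{1/(4r)}$ completes the proof. $\hfill\square$

\subsection{\bf Proof of Theorem~\ref{hr}}

We combine the polynomial grids of Elekes and Erd\H os~\cite{EE} with the Hurwitz--Radon theorem (see~\cite{Sh}). The latter provides $\rho=\rho(d)$ integer $d\times d$ matrices $E_1,\ldots,E_\rho$ such that $E(\tau)=\sum\tau_iE_i$ satisfies
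$$E(\tau)E(\tau)^T=(\tau_1^2+\cdots+\tau_\rho^2)I\qquad\text{for all }\tau\in\R^\rho.$$

Let $V_j\subset\R$ be the additive group generated by the monomials of degree at most $j$ in the coordinates of $A$. It is free abelian, and its rank $\ell_j\ge1$ grows at most polynomially in $j$. We can therefore fix $j$ with $\ell_{j+1}\le(1+\varepsilon)\ell_j$. Fix bases of $V_j$ and $V_{j+1}$, and let $V_j(X)$ and $V_{j+1}(X)$ consist of the elements whose coefficients are at most $X$ in absolute value.

For $0\ne\tau\in V_j(X)^\rho$ and $t\in V_{j+1}(X)^d$, the similarity $v\mapsto E(\tau)v+t$ takes $A$ into $V_{j+1}(C''X)^d$, for a suitable constant $C''$. Its values at two distinct points determine $\tau$ and $t$, because $E(\tau-\tau')$ is nonsingular when $\tau\ne\tau'$. So a set of $\Theta(X^{d\ell_{j+1}})$ points contains $\Omega(X^{d\ell_{j+1}+\rho\ell_j})$ similar copies of $A$. Since $\rho\le d$, the resulting exponent is at least
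$$1+\frac{\rho}{d(1+\varepsilon)}\ge1+\frac\rho d-\varepsilon,$$
as asserted. $\hfill\square$

\section{Conclusion}

Our results are lower bounds, and they do not determine the exact exponents. For congruent copies of algebraic patterns they fix the order of growth of the exponent in $d$. It remains open whether suitable algebraic patterns have exponent $(1/4+o(1))d$, that is, about half of what Lenz's construction gives for special patterns.

The proof of Theorem~\ref{main} needs the coordinates to be algebraic, and we do not know whether the exponent must tend to infinity with $d$ without this assumption. It would also be interesting to decide whether, in every dimension, there are patterns whose exponent for similar copies is arbitrarily close to $1+\rho(d)/d$.

\begin{thebibliography}{99}

\bibitem{AF} B. M. \'Abrego and S. Fern\'andez-Merchant, Convex polyhedra in $\R^3$ spanning $\Omega(n^{4/3})$ congruent triangles, {\it J. Combin. Theory Ser. A} 98 (2002).

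\bibitem{AAPS} P. K. Agarwal, R. Apfelbaum, G. Purdy, and M. Sharir, Similar simplices in a $d$-dimensional point set, {\it Proc. 23rd Annu. Sympos. Comput. Geom.}, 2007.

\bibitem{AS} P. K. Agarwal and M. Sharir, The number of congruent simplices in a point set, {\it Discrete Comput. Geom.} 28 (2002).

\bibitem{Al} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang, and M. M. Wood, Remarks on the disproof of the unit distance conjecture, arXiv:2605.20695.

\bibitem{BG} S. Bhattacharya and R. Goenka, Congruent copies of finite patterns in planar point sets, arXiv:2606.27352.

\bibitem{Br} P. Brass, Combinatorial geometry problems in pattern recognition, {\it Discrete Comput. Geom.} 28 (2002).

\bibitem{BMP} P. Brass, W. Moser, and J. Pach, {\it Research Problems in Discrete Geometry}, Springer, New York, 2005.

\bibitem{EE} G. Elekes and P. Erd\H os, Similar configurations and pseudo grids, in {\it Intuitive Geometry}, Colloq. Math. Soc. J\'anos Bolyai 63, North-Holland, 1994.

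\bibitem{Er} P. Erd\H os, On sets of distances of $n$ points in Euclidean space, {\it Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 5 (1960).

\bibitem{EP} P. Erd\H os and G. Purdy, Some extremal problems in geometry IV, {\it Proc. 7th Southeastern Conf. Combinatorics, Graph Theory and Computing}, 1976.

\bibitem{HMR} F. Hajir, C. Maire, and R. Ramakrishna, Cutting towers of number fields, {\it Ann. Math. Qu\'ebec} 45 (2021), 321--345.

\bibitem{Kn} M. Kneser, Klassenzahlen definiter quadratischer Formen, {\it Arch. Math.} 8 (1957).

\bibitem{Sch} S. H. Schanuel, Heights in number fields, {\it Bull. Soc. Math. France} 107 (1979).

\bibitem{Sh} D. B. Shapiro, {\it Compositions of Quadratic Forms}, de Gruyter, Berlin, 2000.

\end{thebibliography}

\end{document}
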